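# Sharp conditions for well-posedness of the martingale problem for non-local perturbations of Lévy generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a Lévy generator whose exponent has real part at least $\kappa|\xi|^\alpha$ at infinity, and let $K_t$ be a non-local operator with a measurable jump kernel $M$. Jin proved that the martingale problem for $L+K_t$ is well-posed if the Lévy measure of $L$ dominates a non-degenerate $\alpha$-stable one and $M$ has a bounded moment of order $\beta<\alpha$. We find the exact limits of this result. At $\beta=\alpha$, uniqueness holds if the moment of the small jumps is small, and can fail if it is merely bounded. For kernels with mass at most $\epsilon_j2^{j\alpha}$ at scale $2^{-j}$, we give a necessary and sufficient condition on $(\epsilon_j)$, which allows infinite $\alpha$-moments. We also obtain non-uniqueness for stable-like operators with uniformly continuous coefficients.

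## 1. Introduction

Consider the generator of a Lévy process $S$ in $\mathbb R^d$,
$$Lf(x)=\sum_{i,j}a_{ij}\partial^2_{ij}f(x)+b\cdot\nabla f(x)+\int\big[f(x+y)-f(x)-\mathbf 1_{|y|\le1}\,y\cdot\nabla f(x)\big]\nu(dy),$$
and write $Le^{i\xi\cdot x}=-\psi(\xi)e^{i\xi\cdot x}$. The model case is an anisotropic fractional Laplacian of order $\alpha\in(0,2)$. We ask how strong a perturbation
$$K_tf(x)=\int\big[f(x+y)-f(x)-\mathbf 1_{\alpha>1}\mathbf 1_{|y|\le1}\,y\cdot\nabla f(x)\big]M(t,x,dy)$$
can be before the martingale problem for $\mathcal L_t=L+K_t$ ceases to be well-posed. The kernel $M$ is only assumed to be measurable, with
$$\sup_{t,x}M(t,x,\{|y|>r\})<\infty\quad\text{for all }r>0.\tag{1.1}$$

This question goes back to Komatsu [13]. Mikulevičius and Pragarauskas [15] treated stable-like principal parts with densities. Their main condition on the perturbation is $\sup_{t,x}\int_{|y|\le r}|y|^\alpha M(t,x,dy)\to0$ as $r\to0$. Chen and Zhang [4] allowed singular principal parts that are comparable to stable ones from both sides. Jin [11] required only that $\nu$ dominate a non-degenerate $\alpha$-stable Lévy measure, and proved well-posedness when
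$$\sup_{t,x}\int 1\wedge|y|^\beta\,M(t,x,dy)<\infty\quad\text{for some }\beta<\alpha.\tag{1.2}$$
Kühn and Kunze [14] considered measurable lower order perturbations of Feller generators.

Our assumption on $L$, which follows from that of [11], is
$$\operatorname{Re}\psi(\xi)\ge\kappa|\xi|^\alpha\quad\text{for some }\kappa>0\text{ and all large }|\xi|.\tag{1.3}$$
Put $A_j=\{2^{-j-1}<|y|\le2^{-j}\}$ for $j\ge0$. For $0\le s\le1$ define $\Phi(0)=0$ and
$$\Phi(s)=\begin{cases}s^2,&d<2\alpha,\\ s^2\log(e/s),&d=2\alpha,\\ s^{d/(d-\alpha)},&d>2\alpha.\end{cases}$$
When $\alpha=1$, the integral over $\{|y|\le1\}$ in $K_t$ means the sum of the integrals over the $A_j$. We call a kernel *centered* if $\int_{A_j}y\,M(t,x,dy)=0$ for all $j,t,x$. Symmetric kernels are centered.

**Theorem 1.1.** *There is $c_0=c_0(d,\alpha)>0$ with the following property. Assume (1.1) and (1.3). Suppose that $M=M_1+M_2+M_3$, where, for some $\epsilon_j,\epsilon_j'\in[0,1]$,*

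1. $\displaystyle\lim_{r\to0}\sup_{t,x}\int_{|y|\le r}|y|^\alpha M_1(t,x,dy)\le c_0\kappa$;
2. $M_2(t,x,A_j)\le\epsilon_j2^{j\alpha}$ *for all large $j$, and* $\sum_j\Phi(\epsilon_j)<\infty$;
3. $M_3(t,x,dy)\le\epsilon_j'|y|^{-d-\alpha}dy$ *on $A_j$ for all large $j$, and* $\sum_j(\epsilon_j')^2<\infty$.

*If $\alpha=1$, suppose also that $M_2$ and $M_3$ are centered. Then the martingale problem for $\mathcal L_t$ is well-posed.*

Condition (1.2) implies condition 1 with limit zero, so this contains the theorem of [11]. The three conditions are optimal for every generator of exact order $\alpha$, that is, whenever in addition
$$|\psi(\xi)|\le\kappa'|\xi|^\alpha\quad\text{for all large }|\xi|.\tag{1.4}$$
This covers, for example, all symmetric non-degenerate $\alpha$-stable generators.

**Theorem 1.2.** *Assume (1.3) and (1.4). Let $\omega:(0,\infty)\to(0,1]$ be non-decreasing and let $\epsilon_j\in[0,1]$. Consider the following classes of kernels satisfying (1.1). In (b) and (c) the kernels are required to be centered if $\alpha=1$.*

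| | class | criterion |
|---|---|---|
| (a) | $\sup_{t,x}\int\omega(\lvert y\rvert)M(t,x,dy)<\infty$ | $\omega(r)/r^\alpha\to\infty$ as $r\to0$ |
| (b) | $M(t,x,A_j)\le\epsilon_j2^{j\alpha}$ for all $j$ | $\sum_j\Phi(\epsilon_j)<\infty$ |
| (c) | $M(t,x,dy)\le\epsilon_j\lvert y\rvert^{-d-\alpha}dy$ on $A_j$ for all $j$ | $\sum_j\epsilon_j^2<\infty$ |

*If the criterion holds, the martingale problem is well-posed for every kernel in the class. If it fails, the class contains a kernel for which there are at least two solutions from every starting point. This kernel is time-independent, symmetric in $y$ and periodic in $x$, and $Kf$ is bounded and continuous for $f\in C_b^2$.*

By (a), Jin's theorem is false for $\beta=\alpha$, in every dimension and for every $\alpha$. By (b), a bound $M(t,x,A_j)\le C2^{j\alpha}(j+1)^{-\theta}$ guarantees well-posedness exactly when
$$\theta>\max\{1/2,\ 1-\alpha/d\}.$$
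Such a bound guarantees a finite $\alpha$-moment only when $\theta>1$.

**Corollary 1.3.** *For all $d\ge1$, $\alpha\in(0,2)$ and $\delta>0$ there is a uniformly continuous $k:\mathbb R^{2d}\to[1,1+\delta]$, even in $y$, such that the martingale problem for*
$$f\mapsto\frac12\int\big[f(x+y)+f(x-y)-2f(x)\big]\frac{k(x,y)}{|y|^{d+\alpha}}\,dy$$
*has at least two solutions from every starting point.*

Thus the Stroock–Varadhan theorem [19] for continuous coefficients does not extend to stable-like operators. In particular, the logarithmic continuity condition of Bass and Tang [1] cannot be replaced by uniform continuity. For diffusions with measurable coefficients in dimension $d\ge3$, non-uniqueness is due to Nadirashvili [16]; see also [18].

The closest recent work is analytic. Dong, Jung and Kim [5] showed that square-Dini continuity in $x$ is the sharp condition for $L^p$ estimates for stable-like operators with densities. Their counterexample and that of Ryu [17] adapt a construction of C. Liu. The estimate behind our condition 3 is of the same kind as the Littlewood–Paley argument in [5]. Jiang and Xu [10] disproved the non-local Aleksandrov–Bakelman–Pucci estimate by placing rapid oscillations at successively smaller jump lengths. These results concern a priori estimates. To our knowledge, the threshold $\Phi$ for singular kernels and the non-uniqueness statements above are new. We do not determine the best $c_0$, nor whether solutions exist for all measurable kernels beyond the thresholds.

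Theorem 1.1 is proved by perturbing the resolvent, as in [13, 15, 11]. The main work is an $L^p$ bound involving $\Phi$, together with maximal regularity under (1.3) alone. In the counterexamples, the rate of the jumps at each scale is controlled by a statistic of much finer scales. This idea comes from the non-unique $g$-measures of Bramson and Kalikow [3], for which an $\ell^2$ threshold is also known [12, 2].

Section 2 fixes notation and Section 3 contains the analytic estimates. Theorem 1.1 is proved in Section 4, and Theorem 1.2 and Corollary 1.3 in Section 5.

## 2. Preliminaries

We write $\|\cdot\|$ for the supremum norm, and identify functions on $\mathbb T^d$ with $\mathbb Z^d$-periodic functions. A solution of the martingale problem from $(s,x)$ is a law on càdlàg paths such that $X_t=x$ for $t\le s$ and
$$f(X_t)-\int_s^t\mathcal L_uf(X_u)\,du,\qquad t\ge s,$$
is a martingale for all $f\in C_b^2(\mathbb R^d)$. Well-posedness means existence and uniqueness for every $(s,x)$. Solutions with an initial law at time $s$ are defined in the same way.

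For a kernel $N$ of bounded total mass we also write $Nf(x)=\int[f(x+y)-f(x)]N(t,x,dy)$. If an operator has a family of solutions that is measurable in $(s,x)$, then so does its sum with $N$. One inserts the extra jumps at the times of an independent Poisson clock [8, §4.10]. By Aldous' criterion, the solutions so obtained for $L+N$ from a fixed point form a tight family, provided the kernels $N$ are carried by the unit ball and $|\int yN|+\int|y|^2N$ is uniformly bounded.

Throughout,
$$p=4+2d/\alpha,\qquad q=p/(p-1)<3/2.$$
For $0<s\le1$ let $\ell(s)=\sup\{\ell\in\mathbb N_0:s2^{\ell(d-\alpha)}\le1\}$, which is infinite if $d\le\alpha$. Summing geometric series gives
$$\Phi(s)\asymp s^2\sum_{0\le\ell\le\ell(s)}2^{\ell(d-2\alpha)},\qquad 2^{-d\ell(s)}\le C\Phi(s).\tag{2.1}$$

Let $(\Delta_k)_{k\ge0}$ be the usual Littlewood–Paley projections, with frequencies in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ for $k\ge1$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. We use the Littlewood–Paley and Fefferman–Stein inequalities on $\mathbb R^d$ and $\mathbb T^d$; see [9].

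Put $\phi_k(x)=2^{kd}(1+2^k|x|)^{-d-1}$. For $j\le k$ and $|y|\le2^{-j}$,
$$\phi_j(x+y)\le C\phi_j(x),\qquad\phi_k\le2^{(k-j)d}\phi_j,\qquad\phi_j*\phi_k\le C\phi_j.\tag{2.2}$$
For a function $f$ set
$$F_k=2^{k\alpha}|\Delta_kf|,\qquad F_k^*=\phi_k*F_k,\qquad[f]=\Big\|\Big(\sum_kF_k^2\Big)^{1/2}\Big\|_p.$$
Then $F_k^*\le C\mathcal MF_k$ and $\sum_k\|F_k\|_p^p\le[f]^p$. Since $\Delta_kf$ is band-limited,
$$|\nabla^m\Delta_kf|\le C2^{k(m-\alpha)}F_k^*,\qquad m=0,1,2.\tag{2.3}$$

## 3. Estimates on differences and on the time-space resolvent

Let $f^j=0$ if $\alpha<1$, $f^j=\sum_{k<j}\Delta_kf$ if $\alpha=1$, and $f^j=f$ if $\alpha>1$. Define
$$D_jf(x,y)=2^{j\alpha}\,|f(x+y)-f(x)-y\cdot\nabla f^j(x)|,$$
$$O_jf=\sup_{|y|\le2^{-j}}D_jf(\cdot,y),\qquad\bar O_jf=2^{jd}\int_{|y|\le2^{-j}}D_jf(\cdot,y)\,dy,$$
$$O_*f=\sup_j\big(O_jf+\mathbf 1_{\alpha=1}|\nabla f^j|\big).$$
Part (i) of the next lemma is a version of an inequality used in [15]. Part (iii) is the main estimate.

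**Lemma 3.1.** *Let $f\in C_b^\infty$ on $\mathbb R^d$ or $\mathbb T^d$, let $\epsilon_j\in[0,1]$, and put $\sigma=\sum_j\Phi(\epsilon_j)$. With $C$ and $\delta>0$ depending only on $d$ and $\alpha$:*

(i) $\|O_jf\|_p\le C\sum_k2^{-\delta|k-j|}\|F_k\|_p$ *and* $\|O_*f\|_p\le C[f]$;

(ii) $\|\sum_j\epsilon_j\bar O_jf\|_p\le C(\sum_j\epsilon_j^2)^{1/2}[f]$;

(iii) $\|\sum_j\epsilon_jO_jf\|_p\le C(\sigma^{1/2}+\sigma^{1/q})[f]$.

*Proof.* There is $\delta\in(0,\alpha/2]$ such that, for $|y|\le2^{-j}$,
$$D_jf(x,y)\le C\sum_k2^{-\delta|k-j|}F_k^*(x)+C\sum_{k\ge j}2^{-(k-j)\alpha}F_k^*(x+y).\tag{3.1}$$
Indeed, for $k<j$ apply (2.3) and Taylor's formula to $\Delta_kf$, to first order if $\alpha<1$ and to second order otherwise. For $k\ge j$ estimate the terms separately; the gradient term then occurs only if $\alpha>1$.

(i) By (2.2), $F_k^*$ varies by a bounded factor on balls of radius $2^{-k}$. Hence, for $k\ge j$,
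$$\Big\|\sup_{|y|\le2^{-j}}F_k^*(\cdot+y)\Big\|_p\le C2^{(k-j)d/p}\|F_k\|_p.$$
As $d/p<\alpha/2$, the first bound follows. It gives $\|\sup_jO_jf\|_p^p\le\sum_j\|O_jf\|_p^p\le C[f]^p$. If $\alpha=1$, we also have $\sup_j|\nabla f^j|\le C\mathcal M|\nabla f|$ and $\|\nabla f\|_p\le C[f]$.

(ii) By (3.1) and (2.2), $\bar O_jf\le C\sum_k2^{-\delta|k-j|}\mathcal MF_k$. Apply the Cauchy–Schwarz, Young and Fefferman–Stein inequalities.

(iii) Discard the indices with $\epsilon_j=0$. Since $s^2\le\Phi(s)$, the first sum in (3.1) is handled as in (ii). It remains to bound the $L^p$ norm of
$$T(x)=\sum_{j\le k}\epsilon_j2^{-(k-j)\alpha}\sup_{|y|\le2^{-j}}F_k^*(x+y).$$
Up to a constant factor, each supremum is attained at a point $y_{jk}(x)$ of a finite $2^{-k}$-net. We choose this point measurably in $x$, and periodically in the case of $\mathbb T^d$.

Let $\rho\ge0$ with $\|\rho\|_q=1$. Then $\int\rho T\le C\sum_{j\le k}\int F_kh_{jk}$, where
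$$h_{jk}(z)=\epsilon_j2^{-(k-j)\alpha}\int_{\mathbb R^d}\phi_k(x+y_{jk}(x)-z)\rho(x)\,dx.$$
Put $W_j=\phi_j*\rho$ and $W=\sup_jW_j$, so that $\|W\|_q\le C$. Put also $u_{jk}=\epsilon_j2^{(k-j)(d-\alpha)}$. Then
$$h_{jk}\le Cu_{jk}W_j,\qquad\int h_{jk}W_j^{q-1}\le C\epsilon_j2^{-(k-j)\alpha}.\tag{3.2}$$
The first bound follows from (2.2). For the second, Jensen's inequality and (2.2) give $(\phi_k*W_j^{q-1})(x+y_{jk}(x))\le CW_j(x)^{q-1}$, and $\int\rho W_j^{q-1}\le C$ by Hölder's inequality.

Write $\ell_j=\ell(\epsilon_j)$. We split the pairs $(j,k)$ into two families.

*Pairs with $k-j\le\ell_j$.* Let $H_k$ be the sum of $h_{jk}$ over these $j$, and put $v_{jk}=\epsilon_j2^{(k-j)(d/2-\alpha)}$. For $j\le j'\le k$, since $q<2$,
$$h_{j'k}W^{q-2}\le Cu_{j'k}W_{j'}^{q-1}\le Cu_{j'k}2^{(j'-j)d(q-1)}W_j^{q-1}.$$
By (3.2), therefore,
$$\int h_{jk}h_{j'k}W^{q-2}\le Cv_{jk}v_{j'k}\,2^{-(j'-j)d(3/2-q)}.$$
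As $q<3/2$, Schur's test and (2.1) yield
$$\sum_k\int H_k^2W^{q-2}\le C\sum_{0\le k-j\le\ell_j}v_{jk}^2\le C\sigma.$$
Since $2/p+(2-q)/q=1$, we conclude that
$$\sum_k\int F_kH_k\le\Big(\int\sum_kF_k^2\,W^{2-q}\Big)^{1/2}(C\sigma)^{1/2}\le C\sigma^{1/2}[f].$$

*Pairs with $k=j+\ell_j+i$, $i\ge1$.* Here $u_{jk}\le2^{i(d-\alpha)}$. By (3.2), $\|h_{jk}\|_q^q\le Cu_{jk}^q2^{-(k-j)d}$, so
$$\|h_{jk}\|_q\le C2^{-d\ell_j/q}\,2^{-i(\alpha-d/p)}.$$
Group the indices $j$ according to the value of $j+\ell_j$. Within a group the integers $\ell_j$ are distinct, so that $\sum2^{-d\ell_j/q}\le C(\sum2^{-d\ell_j})^{1/q}$ there. Hölder's inequality over the groups and (2.1) now give, for each $i$,
$$\sum_j2^{-d\ell_j/q}\|F_{j+\ell_j+i}\|_p\le C\sigma^{1/q}[f].$$
Summing over $i$ completes the proof. ∎

We next prove maximal regularity. For Lévy measures dominating a stable one, see [20]. The interpolation argument below follows the scheme of Duoandikoetxea and Rubio de Francia [7].

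Let $U_s$ denote either of the convolution semigroups
$$U_sg(t,x)=\mathbf Eg(t+s,x+S_s)\ \text{ on }\mathbb R^{1+d},\qquad U_sg(x)=\mathbf Eg(x+S_s)\ \text{ on }\mathbb T^d.$$
For functions of $(t,x)$, the operators $\Delta_k$, $O_j$, etc. act in $x$, and norms are taken over $\mathbb R^{1+d}$. Choose $k_0\ge1$ such that (1.3) holds for $|\xi|\ge2^{k_0-1}$.

**Lemma 3.2.** *For $\lambda\ge0$ put $T_kg=2^{k\alpha}\int_0^\infty e^{-\lambda s}U_s\Delta_kg\,ds$. Then*
$$\Big\|\Big(\sum_{k\ge k_0}|T_kg|^2\Big)^{1/2}\Big\|_p\le C(d,\alpha)\,\kappa^{-1}\|g\|_p.$$

*Proof.* Let $\tau_k=\kappa^{-1}2^{-k\alpha}$, and let $P_{kn}$ be the average of $e^{-\lambda s}U_s$ over $s\in[n\tau_k,(n+1)\tau_k]$. Then $T_k=\kappa^{-1}\sum_{n\ge0}P_{kn}\Delta_k$. By Plancherel's theorem, the map
$$g\mapsto(P_{kn}\Delta_kg)_{k\ge k_0}\tag{3.3}$$
has norm at most $Ce^{-n/4}$ from $L^2$ to $L^2(\ell^2)$.

The Hopf–Dunford–Schwartz theorem [6, VIII.7] applies to the adjoint semigroup, which consists of positive contractions of $L^1$ and $L^\infty$. It states that $w^*=\sup_{T>0}T^{-1}\int_0^TU_s^*w\,ds$ satisfies $\|w^*\|_q\le C_q\|w\|_q$ for $w\ge0$. Since $|P_{kn}g|^2\le P_{kn}|g|^2$ and $P_{kn}^*w\le(n+1)w^*$,
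$$\int w\sum_k|P_{kn}\Delta_kg|^2\le(n+1)\int w^*\sum_k|\Delta_kg|^2\le C(n+1)\|w\|_q\|g\|_{2p}^2.$$
So (3.3) has norm at most $C\sqrt{n+1}$ from $L^{2p}$ to $L^{2p}(\ell^2)$. By interpolation its norm from $L^p$ to $L^p(\ell^2)$ is at most $Ce^{-cn}$. Sum over $n$. ∎

The time-space resolvent of $S$ is $R_\lambda=\int_0^\infty e^{-\lambda s}U_s\,ds$, acting on functions on $\mathbb R^{1+d}$.

**Corollary 3.3.** *For all large $\lambda$ and all $g\in C_c^\infty(\mathbb R^{1+d})$,*
$$[R_\lambda g]\le C(d,\alpha)\kappa^{-1}\|g\|_p,\qquad\|O_0R_\lambda g\|_p\le c_\lambda\|g\|_p,\qquad\|R_\lambda g\|\le C_\lambda\|g\|_p,$$
*where $c_\lambda\to0$ as $\lambda\to\infty$.*

*Proof.* We have $\|\Delta_kR_\lambda g\|_p\le C\lambda^{-1}\|g\|_p$ for every $k$. With Lemma 3.2 this gives the first bound. By Lemma 3.1(i) it also gives the second, with $c_\lambda=C\sum_k2^{-\delta k}\min\{2^{k\alpha}/\lambda,1/\kappa\}$.

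By Fourier inversion, $S_s$ has a density bounded by $C(1+s^{-d/\alpha})$. The $q$-th power of its $L^q$ norm is therefore at most $C(1+s^{-d/(\alpha(p-1))})$, which is integrable at $s=0$. Hölder's inequality gives the third bound. ∎

## 4. Well-posedness of the martingale problem

Assume the hypotheses of Theorem 1.1, and put $M=0$ for $t<0$. Write $K=K^0+K^\infty$, where $K^0$ contains the jumps with $|y|\le1$. Let $\Lambda=\sup_{t,x}M(t,x,\{|y|>1\})$. The hypotheses imply $\|Kf\|\le C\|f\|_{C_b^2}$.

Take $J$ so large that the bounds in conditions 2 and 3 hold for $j\ge J$, and $\int_{|y|\le2^{-J}}|y|^\alpha M_1\le2c_0\kappa$. Then $|K^0f|\le\mathcal Kf$, where
$$\mathcal Kf=C_JO_0f+12c_0\kappa\,O_*f+\sum_{j\ge J}\big(\epsilon_jO_jf+C\epsilon_j'\bar O_jf\big).\tag{4.1}$$
When $\alpha=1$, centering allows us to insert the term $y\cdot\nabla f^j$ in the integrals against $M_2$ and $M_3$ over $A_j$. The factor 12 leaves some room: the bound remains valid if $2c_0\kappa$ is replaced by $3c_0\kappa$.

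We use Lemma 3.1 and Corollary 3.3, choosing first $c_0=c_0(d,\alpha)$ small, then $J$ large, and then $\lambda>2\Lambda$ large. This gives
$$\|\mathcal KR_\lambda g\|_p\le\tfrac12\|g\|_p,\qquad g\in C_c^\infty(\mathbb R^{1+d}).\tag{4.2}$$
Thus $K^0R_\lambda$ extends to an operator $B$ on $L^p$ of norm at most $1/2$. We define
$$G_\lambda=R_\lambda(I-B)^{-1}:L^p\to C_b.$$

**Proposition 4.1.** *For a solution with initial law $\pi$ at time $s$, put $\mu(g)=\mathbf E\int_s^\infty e^{-\lambda(t-s)}g(t,X_t)\,dt$. Then $\mu$ has a density with $\|\mu\|_q\le2C_\lambda(1+2\Lambda/\lambda)$, and*
$$\mu(g)=\pi\big(G_\lambda g(s,\cdot)\big)+\mu(K^\infty G_\lambda g),\qquad g\in L^p.\tag{4.3}$$

*Proof.* For $g\in C_c^\infty$, the function $u=R_\lambda g$ lies in $C_b^\infty$ and solves $(\lambda-\partial_t-L)u=g$. The martingale property gives
$$\mu(g)=\pi(u(s,\cdot))+\mu(K^\infty u)+\mu(K^0u).\tag{4.4}$$
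Hence $|\mu(g)|\le C'\|g\|_p+\mu(\mathcal KR_\lambda g)$, with $C'=C_\lambda(1+2\Lambda/\lambda)$.

Let $\varrho\ge0$ be an even mollifier on $\mathbb R^{1+d}$. Since $\mathcal K$ is sublinear and translation invariant, $\mathcal KR_\lambda(g*\varrho)\le(\mathcal KR_\lambda g)*\varrho$. We apply the preceding inequality to $g*\varrho$ and use (4.2) to get
$$\Big|\int(\mu*\varrho)\,g\Big|\le\big(C'+\tfrac12\|\mu*\varrho\|_q\big)\|g\|_p.$$
As $\mu*\varrho\in L^q$, this gives $\|\mu*\varrho\|_q\le2C'$. Letting $\varrho$ shrink, we obtain $\|\mu\|_q\le2C'$.

All terms of (4.4) are now continuous in $g\in L^p$, with $K^0u$ read as $Bg$. Replacing $g$ by $(I-B)^{-1}g$ yields (4.3). ∎

The measure $\mu$ determines the one-dimensional marginals of a solution, by right continuity. If these are unique for all $s$ and $\pi$, then the solution is unique, by the usual induction on the number of time points [8, Theorem 4.4.2]. In particular, (4.3) proves uniqueness for $L+K^0$.

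### Proof of Theorem 1.1

*Existence.* We first treat $L+K^0$. For $\alpha\le1$, let $M^n$ be the restriction of $M$ to $\{2^{-n}<|y|\le1\}$. For $\alpha>1$, add to this restriction the atom $\Lambda_n\delta_{b_n/\Lambda_n}$, where
$$b_n(t,x)=-\int_{2^{-n}<|y|\le1}y\,M(t,x,dy).$$
The atom is omitted where $b_n=0$. The constant $\Lambda_n$ is taken so large that $\|b_n\|/\Lambda_n\le2^{-J}$ and $\Lambda_n^{1-\alpha}\|b_n\|^\alpha\le c_0\kappa/n$. For $\alpha>1$ the kernel $M^n$ then has mean zero, so its compensator vanishes.

In all cases the operator $K^n$ associated with $M^n$ is a bounded pure jump operator. It satisfies $|K^nf|\le\mathcal Kf$, and $K^nf\to K^0f$ boundedly and pointwise for $f\in C_b^2$.

By Section 2, $L+K^n$ has solutions $\mathbf P_n^{s,x}$, measurable in $(s,x)$ and tight in $n$. Proposition 4.1 gives the Krylov estimate
$$\mathbf E_n^{s,x}\int_s^T|g(t,X_t)|\,dt\le C_T\|g\|_p$$
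uniformly in $n$. It therefore holds for every limit point $\mathbf P$ as well.

Let $f\in C_c^\infty$. The functions $K^nf$ vanish for $x$ outside a fixed compact set, so $K^nf\to K^0f$ in $L^p([s,T]\times\mathbb R^d)$. Approximate $K^0f$ in this space by a function $\tilde k\in C_c$. By the Krylov estimate, replacing $K^nf$ or $K^0f$ by $\tilde k$ in the martingale identities causes errors that are small uniformly in large $n$. The identities with $\tilde k$ pass to the weak limit, for times outside a countable set. Hence $\mathbf P$ satisfies the martingale property for $f\in C_c^\infty$, and then for $f\in C_b^2$ by bounded pointwise approximation.

By uniqueness the whole sequence converges, so the limit is measurable in $(s,x)$. Adding the bounded kernel of $K^\infty$ as in Section 2 gives solutions for $\mathcal L_t$.

*Uniqueness.* Apply (4.3) to the solutions just constructed for $L+K^0$. This shows that $|G_\lambda g|\le\lambda^{-1}\|g\|$ on $\mathbb R_+\times\mathbb R^d$ for $g\in C_c$. Let $\mu$ and $\mu'$ come from two solutions for $\mathcal L_t$ with the same $s$ and $\pi$. By (4.3),
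$$\|\mu-\mu'\|_{TV}\le2\Lambda\lambda^{-1}\|\mu-\mu'\|_{TV}.$$
Since $\lambda>2\Lambda$, we get $\mu=\mu'$. ∎

## 5. Non-uniqueness

The positive assertions of Theorem 1.2 follow from Theorem 1.1. For (a), note that
$$\int_{|y|\le r}|y|^\alpha M(t,x,dy)\le C\sup_{s\le r}\frac{s^\alpha}{\omega(s)}.$$

From now on assume (1.3) and (1.4). Then $(a_{ij})=0$. Also $\int_{|y|\le r}|y|^2\nu(dy)\le Cr^2\sum_i\operatorname{Re}\psi(e_i/r)\le Cr^{2-\alpha}$ for small $r$, so that
$$\int1\wedge|y|^{1+\alpha/2}\,\nu(dy)<\infty.\tag{5.1}$$
All kernels below are time-independent, so we may start at time $0$.

### 5.1. Periodic building blocks

For large $J$, let $X_J$ be the space of real $2^{-J}\mathbb Z^d$-periodic functions in $L^p(\mathbb T^d)$. Let $\mathcal G$ act on $X_J$ by multiplying the $n$-th Fourier coefficient by $1/\psi(2\pi n)$ for $n\ne0$, and by $0$ for $n=0$. Then $L\mathcal Gg=\int g-g$, and
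$$[\mathcal Gg]\le C\|g\|_p,\qquad\|\mathcal Gg\|_{C^{\alpha/2}}\le C2^{-J\alpha/2}\|g\|_p,\tag{5.2}$$
with $C$ independent of $J$.

Indeed, $\Delta_k\mathcal Gg=0$ for $k\le J$, so the first bound is Lemma 3.2 with $\lambda=0$. By (2.3), Jensen's inequality and periodicity, for $k>J$ we have
$$\|\Delta_k\mathcal Gg\|\le C2^{(k-J)d/p}\|\Delta_k\mathcal Gg\|_p\le C2^{(k-J)d/p}2^{-k\alpha}\|g\|_p.$$
The second bound follows because $d/p<\alpha/2$.

The next lemma provides, at arbitrarily small scales, a kernel $N$ and a bounded function $Z$ that detects the rate at which $N$ is run.

**Lemma 5.1.** *Let $\epsilon_j\in[0,1]$, and suppose that either* (I) $\sum\Phi(\epsilon_j)=\infty$ *or* (II) $\sum\epsilon_j^2=\infty$. *There is a constant $C_*$ such that for every large $J$ there exist a finite set $\mathcal B\subset\{J,J+1,\dots\}$, a symmetric periodic kernel $N$ carried by $\bigcup_{j\in\mathcal B}A_j$, and functions $Z,\chi^1,\chi^2\in C^\infty(\mathbb T^d)$ with the following properties.*

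1. *$2N(x,A_j)\le\epsilon_j2^{j\alpha}$, and $N$ preserves $C_b$ and $C_b^\infty$. In case* (II), *$N$ has a jointly continuous density, and $2N(x,dy)\le\epsilon_j|y|^{-d-\alpha}dy$ on $A_j$.*
2. *$\|Z\|\le C_*$ and $\|\chi^\iota\|_{C^{\alpha/2}}\le C_*2^{-J\alpha/2}$.*
3. *$(L+\iota N)\chi^\iota=\iota-1-Z$ for $\iota=1,2$.*

*If all $\epsilon_j\in\{0,1\}$, then $\mathcal B$ can be taken to be a single point.*

*Proof.* In case (II), read $s^2$ for $\Phi(s)$ throughout. Choose $\mathcal B$ so that $1\le\sum_{j\in\mathcal B}\Phi(\epsilon_j)\le2$ and $\epsilon_j>0$ on $\mathcal B$. All constants below are independent of $J$.

*Step 1: the kernel.* Fix an integer $a\ge1$ and a function $0\le\vartheta\in C_c^\infty(\{2^{a-1}<|u|<2^a\})$ with $\sum_{n\in\mathbb Z^d}\vartheta(u+n)=1$. Let $m=\sum_{n\in\mathbb Z^d}\delta_n$ in case (I), and $m=(1+\cos2\pi u_1)\,du$ in case (II).

Put $r_j=2^{-j-a}$. For shifts $z_j\in[0,1)^d$, and with $y=r_j(u+z_j)-x$, define
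$$Q_jf(x)=2^{j\alpha}\int\big[f(x+y)+f(x-y)-2f(x)\big]\vartheta(y/r_j)\,m(du),\qquad Q=\sum_{j\in\mathcal B}\epsilon_jQ_j.$$
The kernel of $Q_j$ is symmetric, is carried by $A_j$, and has mass $2\cdot2^{j\alpha}$. In case (II) it has a smooth density bounded by $C|y|^{-d-\alpha}$. Thus $|Q_jf|\le2O_jf$, and $|Q_jf|\le C\bar O_jf$ in case (II).

The operator $Q_j$ commutes with translations by $r_j\mathbb Z^d$, so $Q\mathcal G$ acts on $X_J$. By Lemma 3.1 and (5.2),
$$\|Q\mathcal Gg\|_p\le C_1\|g\|_p,\tag{5.3}$$
uniformly in the shifts.

Let $\hat m(n)=\int_{[0,1)^d}e^{2\pi in\cdot u}m(du)\ge0$. For a trigonometric polynomial $f$ we have
$$\int_{\mathbb T^d}Q_jf=2^{j\alpha}\sum_{n\ne0}\hat m(n)e^{2\pi in\cdot z_j}\hat f(n/r_j).\tag{5.4}$$
To see this, average over translations by $r_j\mathbb Z^d$, which reduces the claim to $r_j\mathbb Z^d$-periodic $f$. For such $f$ the weights $\vartheta$ sum to one, and
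$$Q_jf(x)=2^{j\alpha}\int_{[0,1)^d}\big[f(r_j(u+z_j))+f(2x-r_j(u+z_j))-2f(x)\big]m(du).$$
Integrating in $x$ gives (5.4).

*Step 2: a function that detects $Q$.* Put $h(g)=\int Q\mathcal Gg$. We claim that the shifts and a smooth $Z_0\in X_J$ can be chosen with
$$\|Z_0\|\le R,\qquad h(Z_0)\ge c_2,\tag{5.5}$$
for constants $R,c_2>0$.

In case (I) with $d\ge2\alpha$, let $\Omega_j=\{n\in\mathbb Z^d:0<|n|\le2^{\ell(\epsilon_j)}\}$. Otherwise let $\Omega_j=\{\pm e_1\}$. Define
$$V_j(u)=\epsilon_j\sum_{n\in\Omega_j}|n|^{-\alpha}e^{2\pi in\cdot u},\qquad V(x)=\sum_{j\in\mathcal B}V_j(x/r_j-z_j).$$
The $V_j$ are real and have mean zero. By the definition of $\ell$ and (2.1), $\|V_j\|\le C$ and $\int V_j^2\asymp\Phi(\epsilon_j)$.

Take the $z_j$ independent and uniform on $[0,1)^d$. The terms of $h(V)$ that involve two different indices have expectation zero. By (1.3) and (1.4), $\operatorname{Re}(1/\psi(\xi))\ge c|\xi|^{-\alpha}$ for large $|\xi|$. So (5.4) gives
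$$\mathbf Eh(V)=\sum_{j\in\mathcal B}\epsilon_j^22^{j\alpha}\sum_{n\in\Omega_j}\hat m(n)|n|^{-\alpha}\operatorname{Re}\frac1{\psi(2\pi n/r_j)}\ge c\sum_{j\in\mathcal B}\int V_j^2\ge c_1>0.$$

For fixed $x$, $V(x)$ is a sum of independent, uniformly bounded, centered variables with bounded total variance. By Bernstein's inequality, $\mathbf E|V(x)|^{2p}\le C$. Let $V^R=(-R)\vee(V\wedge R)$. Since $|V-V^R|\le V^2/R$, (5.3) yields $\mathbf E|h(V-V^R)|\le C/R$.

For a fixed large $R$ we can therefore find shifts with $h(V^R)\ge c_1/2$. Mollifying $V^R$ gives (5.5).

*Step 3: the functions $\chi^\iota$.* For small $\theta>0$ and $\iota=1,2$, put
$$g_\iota=\sum_{n\ge0}(\iota\theta Q\mathcal G)^nZ_0,\qquad\bar g_\iota=\int g_\iota.$$
Then $(L+\iota\theta Q)\mathcal Gg_\iota=\bar g_\iota-Z_0$. By (5.3) and (5.5),
$$\bar g_2-\bar g_1=\theta h(Z_0)+O(\theta^2).$$
Fix $\theta$, independently of $J$, so small that this is at least $c_2\theta/2$ and that $N=\theta Q$ has property 1. Set
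$$Z=\frac{Z_0-\bar g_1}{\bar g_2-\bar g_1},\qquad\chi^\iota=\frac{\mathcal Gg_\iota}{\bar g_2-\bar g_1}.$$
Property 3 is then an identity of distributions, and property 2 follows from (5.2).

It remains to check smoothness. As $\vartheta$ is smooth, $Q$ preserves $C(\mathbb T^d)\cap H^s(\mathbb T^d)$ for every $s\ge0$. The operator $\mathcal G$ gains $\alpha$ derivatives on the Sobolev scale. Since $\mathcal Gg_\iota$ is continuous, bootstrapping in $g_\iota=Z_0+\iota\theta Q\mathcal Gg_\iota$ shows that $\chi^\iota$ is smooth. ∎

### 5.2. Separation of scales

A *cell of size at most $\eta$* consists of the following:

- a symmetric periodic kernel $N$ of bounded mass, carried by the unit ball and preserving $C_b$, with $\sup_x\int|y|^{1+\alpha/2}N(x,dy)\le\eta$;
- finitely many functions $\chi\in C^\infty(\mathbb T^d)$, called its *correctors*, with $\|\chi\|_{C^{\alpha/2}}\le\eta$.

Lemma 5.1 provides cells of arbitrarily small size, because $\sum_{j\ge J}2^{j\alpha}2^{-j(1+\alpha/2)}\to0$. We call these cells *active*.

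For a solution of a martingale problem starting at $x$, we now write $\mu(g)=\mathbf E\int_0^\infty e^{-t}g(X_t)\,dt$.

**Lemma 5.2.** *Fix $\bar w\ge2$. Suppose that cells are chosen one after another, and that before choosing the $i$-th we specify a finite set $\mathcal F_i\subset C_b^2$ and a number $\delta_i>0$. There is $\eta_i\in(0,2^{-i}]$, depending only on $L$, $\bar w$ and the choices made so far, such that the following holds if each cell has size at most the corresponding $\eta_i$.*

*Let $w_l:\mathbb R^d\to[0,\bar w]$ be measurable, with all but finitely many equal to zero. Then every solution for $\mathcal A=L+\sum_lw_lN_l$ satisfies*
$$\big|\mu\big(\varphi\,(L+w_iN_i)\chi\big)\big|\le\delta_i$$
*for all $i$, all $\varphi\in\mathcal F_i$ and all correctors $\chi$ of the $i$-th cell.*

*Proof.* Let $f=\varphi\chi$. Then $|\mu(\mathcal Af)|=|\mu(f)-f(x)|\le2\|\varphi\|\eta_i$. Moreover,
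$$\begin{aligned}\mathcal Af-\varphi(L+w_iN_i)\chi={}&\chi(L+w_iN_i)\varphi+\sum_{l<i}w_lN_lf+\sum_{l>i}w_lN_lf\\&+\int[\varphi(\cdot+y)-\varphi][\chi(\cdot+y)-\chi]\,(\nu+w_iN_i)(dy).\end{aligned}$$
By (5.1), every term except the sum over $l>i$ is bounded by $\eta_i$ times a constant that is known before the $i$-th cell is chosen. We take $\eta_i$ so small that these terms and $|\mu(\mathcal Af)|$ add up to at most $\delta_i/2$.

By symmetry, $\|N_lf\|\le\eta_l\|f\|_{C_b^2}$. When choosing $\eta_l$, we also require $\bar w\eta_l\|\varphi\chi\|_{C_b^2}\le2^{-l}\delta_i$ for the finitely many triples $(i,\varphi,\chi)$ with $i<l$. The remaining sum is then at most $\delta_i/2$. ∎

For an active cell, put $Y_i^\iota=Z_i-\iota+1$. By property 3 of Lemma 5.1, the conclusion of Lemma 5.2 becomes
$$\big|\mu(\varphi Y_i^\iota)-\mu\big(\varphi\,(w_i-\iota)\,N_i\chi_i^\iota\big)\big|\le\delta_i,\qquad\varphi\in\mathcal F_i,\quad\iota=1,2.\tag{5.6}$$

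Both constructions below have the same form. The cells are arranged in consecutive finite groups $I_1,I_2,\dots$, and all cells in $I_n$ receive the same continuous periodic weight $w^{(n)}\in[0,\bar w]$. Put $N^{(n)}=\sum_{i\in I_n}N_i$, and define
$$M=\sum_nw^{(n)}N^{(n)},\qquad\mathcal A_m^\iota=L+\sum_{n<m}w^{(n)}N^{(n)}+\iota N^{(m)}\quad(\iota=1,2).$$
Since $\sum\eta_i<\infty$, for $f\in C_b^2$ the function $(L+K)f$ is bounded and continuous. It is the uniform limit of $\mathcal A_m^\iota f$ as $m\to\infty$, for both values of $\iota$.

Fix any starting point. By Section 2, the operators $\mathcal A_m^\iota$ have a tight family of solutions, with measures $\mu_m^\iota$. Any weak limit point as $m\to\infty$ solves the martingale problem for $L+K$. Its measure $\mu^\iota$ is the weak limit of the corresponding $\mu_m^\iota$. It therefore suffices to arrange that $\mu^1\ne\mu^2$.

### 5.3. Proof of Theorem 1.2(b), (c) and of Corollary 1.3

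We use only active cells, from case (I) of Lemma 5.1 for (b) and from case (II) for (c). Each cell is chosen with $J$ larger than all the indices $j$ used before. Take $\bar w=2$ and
$$\mathcal F_i=\{Y_l^\iota:\ l<i,\ \iota=1,2\}.$$

Put $C_2=C_*+1$ and $\tau_1=1/100$. Given $\tau_n$, let $I_n$ contain at least $4C_2^2/\tau_n$ cells, each with $\delta_i=\tau_n/4$. After these cells have been chosen, put $D_n=\max_{i\in I_n,\iota}\|N_i\chi_i^\iota\|$. Then choose $\tau_{n+1}>0$ with
$$C_2D_n\tau_{n+1}^{1/2}\le\tau_n/2.$$

Let $\bar Z_n$ be the average of the $Z_i$ over $i\in I_n$, and set
$$w^{(n)}=1+\big(0\vee\bar Z_{n+1}\wedge1\big).$$
Different cells use different shells and $w^{(n)}\le2$, so $M$ belongs to the required class. Moreover,
$$|w^{(n)}-\iota|\le|\bar Z_{n+1}-\iota+1|,\qquad\iota=1,2.$$

Fix $m$ and $\iota$, and put $E_n=\mu_m^\iota\big((\bar Z_n-\iota+1)^2\big)$. Expand the square. The diagonal terms contribute at most $C_2^2/|I_n|\le\tau_n/4$. To the terms $Y_l^\iota Y_i^\iota$ with $l<i$ we apply (5.6).

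For $n=m$ the weight equals $\iota$, so $E_m\le\tau_m/2$. For $n<m$ we obtain
$$E_n\le\tau_n/2+C_2D_n\,\mu_m^\iota\big(|w^{(n)}-\iota|\big)\le\tau_n/2+C_2D_nE_{n+1}^{1/2}.$$
By downward induction, $E_n\le\tau_n$ for all $n\le m$. Letting $m\to\infty$ gives
$$|\mu^\iota(\bar Z_1)-(\iota-1)|\le1/10,\qquad\iota=1,2.$$
Hence $\mu^1\ne\mu^2$, which proves (b) and (c).

For Corollary 1.3, we may assume $\delta\le1$. Apply (c) with $\nu(dy)=|y|^{-d-\alpha}dy$, $b=0$ and $\epsilon_j=\delta(j+1)^{-1/2}$. Write $\nu(dy)+M(x,dy)=k(x,y)|y|^{-d-\alpha}dy$. The function $k$ is continuous for $y\ne0$, periodic in $x$, and equal to $1$ for $|y|\ge1$. It tends to $1$ uniformly as $y\to0$. With $k(x,0)=1$ it is therefore uniformly continuous. ∎

### 5.4. Proof of Theorem 1.2(a)

Here the groups must have bounded size, and only one group may act at each point.

Suppose that $\omega(r)/r^\alpha$ does not tend to infinity. By monotonicity, $\omega(2^{-j})\le C2^{-j\alpha}$ for all $j$ in some infinite set $\mathcal J$. Take the active cells from case (II) of Lemma 5.1, with $\epsilon_j=\mathbf 1_{\mathcal J}(j)$. Each uses a single shell, so
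$$\int\omega(|y|)N_i(x,dy)\le C.\tag{5.7}$$

Fix an integer $k$ such that $t=2^{1/k}-1\le1/C_*$. For an active cell put $\gamma_i=1+tZ_i$. Then $0\le\gamma_i\le2$ and
$$\gamma_i-\iota^{1/k}=tY_i^\iota,\qquad\iota=1,2.$$

Fix smooth $1$-periodic functions $u,v,c\ge0$ on $\mathbb R$ such that
$$\int_0^1u=\int_0^1v=1,\qquad c\le1,\qquad c=1\text{ on }\operatorname{supp}v,\qquad uc=0.$$

The $n$-th group consists of $k$ active cells, labelled $(n,1),\dots,(n,k)$, followed by one *neutral* cell. The neutral cell has $N=0$. To define its correctors, take a large integer $J_n$, and put $u_n(x)=u(2^{J_n}x_1)$, and similarly $v_n$ and $c_n$. The correctors are $\mathcal Gu_n$ and $\mathcal Gv_n$. By (5.2), the size of this cell is as small as we wish. For $\varphi$ in its family $\mathcal F$, Lemma 5.2 bounds $|\mu(\varphi(u_n-1))|$ and $|\mu(\varphi(v_n-1))|$.

Put $\Gamma_n=\gamma_{n,1}\cdots\gamma_{n,k}$, and define
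$$w^{(n)}=c_1\cdots c_{n-1}\,v_n\,\Gamma_{n+1}\,u_{n+1},\qquad\bar w=2^k\|u\|\|v\|.$$
If $w^{(n)}(x)\ne0$, then $c_{n+1}(x)=v_{n+1}(x)=0$, so all later weights vanish at $x$. Thus at most one weight is non-zero at each point. By (5.7),
$$\sup_x\int\omega(|y|)M(x,dy)\le Ck\bar w<\infty.$$

It remains to specify the data in Lemma 5.2. All cells of the $n$-th group receive the tolerance $\delta^{(n)}=(2k)^{-n}/16$. Starting from $\mathcal P_1=\{1\}$, define finite sets of smooth periodic functions by
$$\begin{aligned}\mathcal F_{n,i}&=\{t\,\iota^{(k-i)/k}\varphi\,\gamma_{n,1}\cdots\gamma_{n,i-1}:\ \varphi\in\mathcal P_n,\ \iota=1,2\},\\ \mathcal R_n&=\{\varphi\,N_{n,i}\chi_{n,i}^\iota:\ 1\le i\le k,\ \varphi\in\mathcal F_{n,i},\ \iota=1,2\},\\ \mathcal P_{n+1}&=\{\varphi v_n:\ \varphi\in\mathcal R_n\}.\end{aligned}$$
The active cell $(n,i)$ receives the family $\mathcal F_{n,i}$, and the neutral cell receives $\mathcal R_n\cup\Gamma_n\mathcal P_n$. Each family depends only on earlier cells. By induction, the functions in $\mathcal P_n$ and $\mathcal R_n$ vanish outside $\{c_1=\dots=c_{n-1}=1\}$.

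Fix $m$ and $\iota$, write $\mu=\mu_m^\iota$, and put
$$E_n=\max_{\varphi\in\mathcal P_n}\big|\mu\big(\varphi(\Gamma_n-\iota)\big)\big|.$$
We have the telescoping identity
$$\Gamma_n-\iota=\sum_{i=1}^kt\,\iota^{(k-i)/k}\gamma_{n,1}\cdots\gamma_{n,i-1}\,Y_{n,i}^\iota.$$
Together with (5.6), it gives $E_m\le k\delta^{(m)}$ and, for $n<m$,
$$E_n\le k\delta^{(n)}+k\max_{\varphi\in\mathcal R_n}\big|\mu\big(\varphi(w^{(n)}-\iota)\big)\big|.$$

Let $\varphi\in\mathcal R_n$ and $\varphi'=\varphi v_n\in\mathcal P_{n+1}$. Since $\varphi\,c_1\cdots c_{n-1}=\varphi$,
$$\varphi(w^{(n)}-\iota)=\varphi'\Gamma_{n+1}(u_{n+1}-1)+\varphi'(\Gamma_{n+1}-\iota)+\iota\varphi(v_n-1).$$
The $\mu$-integrals of these three terms are bounded in absolute value by $\delta^{(n+1)}$, $E_{n+1}$ and $2\delta^{(n)}$, respectively. Hence $E_n\le kE_{n+1}+4k\delta^{(n)}$, and so
$$E_1\le4\sum_{n\ge1}k^n\delta^{(n)}=\tfrac14.$$
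Letting $m\to\infty$, we get $|\mu^\iota(\Gamma_1)-\iota|\le1/4$ for $\iota=1,2$. Therefore $\mu^1\ne\mu^2$. ∎
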